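# Space-time large deviations for the $q$-deformed polynuclear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large deviation principles for the whole space-time height function of the $q$-deformed polynuclear growth, started from any continuous macroscopic profile. At speed $t$ the rate function is explicit and does not depend on $q$. At speed $t^2$ it is the integral of a convex surface tension. This extends the one-point theorems of Das, Liao and Mucciconi for the droplet initial condition. As applications, we obtain both one-point tails for general initial data, and we show that the lower-tail rate function of the flat model is exactly twice that of the droplet.

The upper tail rests on an approximate last passage representation of the model, whose errors are negligible at speed $t$. The lower tail rests on a monotone coupling and a tiling argument.

## 1. Introduction

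### 1.1. The Model and Main Results

The $q$-deformed polynuclear growth ($q$-PNG) was introduced by Aggarwal, Borodin and Wheeler [ABW]. Das, Liao and Mucciconi [DLM] found the large deviations of its height at one point under the droplet initial condition. Their proofs use exact formulas specific to that setting. Here we treat the height at all points simultaneously, and we allow general initial data.

#### 1.1.1. The model

We use light-cone coordinates, so that position $x$ at time $t$ is the point $(t+x,t-x)$. We write $u\le v$ for the coordinatewise order and $[u,v]$ for the rectangle with these corners. We also set
$$\tau(v)=\tfrac12(v_1+v_2),\qquad |w|=\sqrt{w_1w_2}\quad(w\ge0),\qquad \mathbf 1=(1,1).$$

**Definition 1.1.** Fix $q\in(0,1)$. The *nucleations* form a Poisson process of intensity $1-q$ on $\mathbb R^2$. Let $\Sigma$ be a closed segment, possibly a point, on which $\tau$ is constant. Let $F:\Sigma\to\mathbb Z$ be an upper semicontinuous step function with finitely many jumps, all of size one.

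The process lives on $\{v: v\ge u\text{ for some }u\in\Sigma\}$. Each nucleation in this set emits one ray upward and one to the right. Reading $\Sigma$ from left to right, an upward jump of $F$ emits an upward ray and a downward jump emits a rightward ray. Two rays that meet cross with probability $q$, and otherwise both end. The height $H$ equals $F$ on $\Sigma$, is right-continuous in each coordinate, and increases by one whenever a ray is crossed rightward or upward.

The droplet is the case $\Sigma=\{0\}$, $F=0$. Then $H(t\mathbf 1)$ is the variable $\mathfrak h(0,t)$ of [DLM], with their intensity $\Lambda=2(1-q)$. By [DLM, Theorems 1.2, 1.3 and Proposition 4.4],
$$-\lim_{t\to\infty}\tfrac1t\log\mathbb P(H(t\mathbf 1)\ge\mu t)=\Phi_+(\mu):=2\mu\operatorname{arccosh}(\mu/2)-2\sqrt{\mu^2-4},\qquad\mu\ge2,\tag{1.1}$$
$$-\lim_{t\to\infty}\tfrac1{t^2}\log\mathbb P(H(t\mathbf 1)\le\mu t)=\Phi_-(\mu),\qquad\mu\ge0.\tag{1.2}$$
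The function $\Phi_-$ is continuous on $[0,\infty)$, positive on $[0,2)$, and equal to $1-q$ at $0$. Cafasso, Mucciconi and Ruzza [CMR, Theorem 2.1] have since computed it in terms of elliptic theta functions. Statements (1.1) and (1.2) are our only input from exact solvability.

We now fix the setting of our theorems. Let $\Sigma$ be a closed subsegment of the segment from $(-1,1)$ to $(1,-1)$. It may be a single point, other than these two. Let $f:\Sigma\to\mathbb R$ be continuous, and put
$$D=\{v\le\mathbf 1: v\ge u\text{ for some }u\in\Sigma\}.$$
For each $t$ take initial data $F_t$ on $t\Sigma$ with $o(t^2)$ jumps, such that $t^{-1}F_t(t\,\cdot)\to f$ uniformly. We study
$$\mathfrak h_t(v)=t^{-1}H(tv),\qquad v\in D.$$
The *flat* initial condition is the case where $\Sigma$ is the whole segment and $f=0$.

#### 1.1.2. Main results

For $w\in[0,\infty)^2$ and $m\in\mathbb R$, let
$$J(w,m)=\sup_{p\ge0}\{pm-4|w|\sinh(p/2)\}.\tag{1.3}$$
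Thus $J=0$ if $m\le2|w|$, $J=|w|\Phi_+(m/|w|)$ if $m\ge2|w|>0$, and $J=\infty$ if $m>|w|=0$.

A *cone* is a set $C=\{u\in D:u\le v,\ \tau(u)\ge s\}$ with $v\in D$ and $0\le s<\tau(v)$. Its *base* is the part where $\tau=s$. Define
$$\Psi(h;C)=\min_{u\in\text{base of }C}J\big(v-u,h(v)-h(u)\big).$$
Suppose $h:D\to\mathbb R$ is continuous, equals $f$ on $\Sigma$, and satisfies $h(v)-h(u)\ge2|v-u|$ for all $u\le v$. Then we set
$$I_f(h)=\sup\sum_i\Psi(h;C_i),\tag{1.4}$$
where the supremum runs over finite families of cones with disjoint interiors. For all other $h$ we set $I_f(h)=\infty$.

**Theorem 1.2 (Upper-tail Large Deviation Principle).** *The process $\mathfrak h_t$ satisfies a large deviation principle (LDP) in the uniform norm on $D$, with speed $t$ and good rate function $I_f$.*

Since $\mathfrak h_t$ is discontinuous, we mean that it is exponentially equivalent, in the uniform norm, to a continuous process satisfying this LDP in $C(D)$. The usual bounds then hold for every open or closed set of bounded functions that defines an event.

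For the lower tail, let $\mathcal M$ be the set of coordinatewise nondecreasing functions $h:D\to[-\infty,\infty]$, modulo null sets. With the metric $\int_D|\arctan h-\arctan h'|$, it is compact by Helly's theorem. Each $h\in\mathcal M$ is differentiable almost everywhere on the set where it is finite [CC], and $\nabla h$ denotes this pointwise gradient. Put
$$\bar f(v)=\max\{f(u):u\in\Sigma,\ u\le v\}.$$

**Theorem 1.3 (Lower-tail Large Deviation Principle).** *There is a function $\psi:[0,\infty)\to[0,1-q]$, depending only on $q$, such that $\mathfrak h_t$ satisfies an LDP in $\mathcal M$ with speed $t^2$ and good rate function*
$$\mathcal I_f(h)=\begin{cases}\displaystyle\int_{\{h<\infty\}}\psi\big(\sqrt{\partial_1h\,\partial_2h}\big)&\text{if }h\ge\bar f\text{ a.e.},\\ \infty&\text{otherwise.}\end{cases}$$

**Corollary 1.4 (One-point tails).**

(a) *For $\mu>\max_{u\in\Sigma}\{f(u)+2|\mathbf 1-u|\}$,*
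$$-\lim_{t\to\infty}\tfrac1t\log\mathbb P(\mathfrak h_t(\mathbf 1)\ge\mu)=\min_{u\in\Sigma}J(\mathbf 1-u,\mu-f(u)).$$

(b) *For $\mu>\max f$,*
$$-\lim_{t\to\infty}\tfrac1{t^2}\log\mathbb P(\mathfrak h_t(\mathbf 1)\le\mu)=\min\{\mathcal I_f(h):h\le\mu\}.$$

(c) *For the flat initial condition, the limit in* (a) *is $\Phi_+(\mu)$ and the limit in* (b) *is $2\Phi_-(\mu)$.*

**Remark 1.5.**

1. The function $I_f$ does not involve $q$. So the agreement with the undeformed PNG, noted in [DLM] for one point, holds for the entire upper-tail LDP.
2. Together with [CMR], part (c) gives the flat lower tail in closed form. No exact formula for the flat model is used.
3. Theorem 1.2 comes from Theorem 3.1 below, an LDP for the droplets started from all space-time points at once.

#### 1.1.3. Description of $\psi$

For $p\in[0,\infty)^2$, let $H^p$ be the $q$-PNG in $[0,r]^2$ with heights $\lfloor p_1z_1\rfloor$ and $\lfloor p_2z_2\rfloor$ on the two axes. Then
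$$\psi(\sqrt{p_1p_2})=\lim_{\delta\downarrow0}\limsup_{r\to\infty}-\tfrac1{r^2}\log\mathbb P\big(H^p(z)\le p\cdot z+\delta r\text{ for all }z\big),\tag{1.5}$$
and the same holds with $\liminf$ in place of $\limsup$.

**Theorem 1.6.** *The function $\psi$ is continuous, convex and nonincreasing. It satisfies $\psi(0)=1-q$, and $\psi(r)=0$ if and only if $r\ge1$. Moreover, $p\mapsto\psi(\sqrt{p_1p_2})$ is convex on $[0,\infty)^2$.*

### 1.2. Proof Ideas

#### 1.2.1. Upper-Tail

Let $L(u,v)$ be the height at $v$ of the droplet started at $u$. When $q=0$, the height equals $\max_u\{F(u)+L(u,v)\}$. For $q>0$ this maximum is only a lower bound.

We show that the height exceeds it by $\varepsilon t$ with probability at most $\exp(-ct^2/\log^2t)$. If the initial segment is split in two, an excess of $k$ over the larger of the two resulting heights forces $k^2$ inversions in a word of second class particles. This has probability $e^{-ck^2}$. Repeated bisection then costs only a logarithmic factor.

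At speed $t$ the model is therefore a last passage model. Its large deviations are produced by raising the weights along disjoint curves.

#### 1.2.2. Lower-Tail

At speed $t^2$ those errors are no longer negligible, and we use a different coupling. Each horizontal ray is told in advance how many vertical rays it will cross. If the rays entering a box cross none, the evolution in the box is monotone in its boundary heights and commutes with adding constants. Imposing this costs only $e^{-O(t)}$. Boxes can then be glued, which gives both the surface tension and the LDP.

### 1.3. Comparison with other large deviations results

#### 1.3.1. Upper-Tail LDP literature

Seppäläinen [Sep] proved (1.1) for $q=0$. The study of space-time deviations at speed $t$ began with Jensen and Varadhan [Jen, Var]. Quastel and Tsai [QT] proved the full LDP for TASEP using determinantal formulas.

LDPs for random metrics are due to Das, Dauvergne and Virág [DDV] for the directed landscape, Verges [Ver2] for first passage percolation, and Agarwal [Aga] for last passage percolation. Section 3.3 follows the scheme of [DDV, Aga], namely planting along geodesics and strict monotonicity of the rate function. Those models obey an exact composition law, which the $q$-PNG lacks.

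For ASEP and the stochastic six-vertex model, Aggarwal, Corwin and Hegde [ACH] recover the variational formula in the KPZ scaling limit. We need it up to superexponentially small probabilities. Bounds on the overtaking of second class particles, related to our Lemma 2.2, appear in [BS] for ASEP, in [DH] for the six-vertex model, and in [BBBEJ] for the $q$-PNG. Superadditivity for the $q$-PNG was established by Drillick and Lin [DL].

#### 1.3.2. Lower-Tail LDP literature

The results of [DLM, CMR], and those of [DLM2] for the stochastic six-vertex model, concern one point and droplet or step data. For TASEP, Olla and Tsai [OT] obtained space-time upper and lower bounds at speed $t^2$, which do not match.

Tiling arguments give LDPs at volume order for dimers [CKP] and for first passage percolation [BGS, Ver1]. Section 4 belongs to this tradition. We know of no earlier large deviation result for the $q$-PNG at several points or for other initial data.

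**Organization.** Section 2 proves the last passage representation. Sections 3 and 4 treat the two tails. Section 5 records two questions left open.

**Notation and Conventions.** We write $\#A$ for the cardinality of $A$. An event is *negligible* if $t^{-1}\log$ of its probability tends to $-\infty$. A rectangle $[u,v]$ is *degenerate* if $|v-u|=0$. Standard facts on LDPs can be found in [DZ].

## 2. The $q$-PNG and last passage percolation

### 2.1. The basic coupling

Draw the vertical and the horizontal line through each nucleation, and the line of each initial ray. Almost surely these lines are distinct. At each intersection toss an independent coin, which decides the outcome if two rays meet there. All processes in Sections 2 and 3 use the same nucleations and coins.

Consider a rectangle $R=[u,v]$, with its left and bottom sides excluded. Let a finite set $A$ of rays enter through the left side, and a finite set $B$ through the bottom. Run the process in $R$, and let $H^{A,B}$ be the height at $v$ minus the height at $u$. Following the boundary in its two directions gives
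$$H^{A,B}=\#A+\#\{\text{rays leaving at the top}\}=\#B+\#\{\text{rays leaving on the right}\}.\tag{2.1}$$

Set $L(u,v)=L(R)=H^{\varnothing,\varnothing}$. By an area-preserving dilation, $L(u,v)$ has the law of the droplet height at $|v-u|\mathbf 1$. Rectangles with disjoint interiors give independent variables.

The lines form a finite grid in $R$. As in [ABW], we view the process as a six-vertex model. A vertical edge holds a *particle* if it carries a ray, and a horizontal edge holds a particle if it does not. Every vertex conserves the number of particles.

Suppose two particle configurations are ordered on the two incoming edges of a vertex. Then either they agree on these edges, or the smaller has no particle there, or the larger has two. In each case they are ordered on the outgoing edges. Hence an ordering on the incoming sides of $R$ propagates through $R$.

**Lemma 2.1.**

(a) *Adding one ray to $A$ or to $B$ increases $H^{A,B}$ by $0$ or $1$.*

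(b) *If the domain of a height function $H$ contains $[u,v]$, then $H(v)\ge H(u)+L(u,v)$. In particular, $L(u,v)\ge L(u,w)+L(w,v)$ for $u\le w\le v$, and $L(R)$ is monotone under inclusion.*

(c) *If a horizontal or vertical line cuts $R$ into $R'$ and $R''$, then $L(R)\le L(R')+L(R'')$.*

*Proof.* Adding a ray to $B$ adds one particle. By ordering and conservation, the outgoing configuration gains exactly one particle. The first equality in (2.1) gives (a) for $B$, and the case of $A$ is symmetric. Part (b) follows from (a).

For (c), let $R'$ lie to the left of $R''$, and let $A$ be the set of rays passing from $R'$ to $R''$. Then $\#A=L(R')$, and $L(R)$ equals $H^{A,\varnothing}$ computed in $R''$. Now apply (a). Horizontal cuts are symmetric. ∎

### 2.2. Joining two boundary conditions

Let $C_q=\prod_{j\ge1}(1-q^{j/2})^{-1}$.

**Lemma 2.2.** *Fix $A$, $B$ and the nucleations in $R$. For every integer $k\ge1$,*
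$$\mathbb P\big(H^{A,B}\ge\max\{H^{A,\varnothing},H^{\varnothing,B}\}+k\big)\le C_q\,q^{k^2/2}.$$

*Proof.* Let $\eta^-\le\eta\le\eta^+$ be the particle configurations for $(A,\varnothing)$, $(A,B)$ and $(\varnothing,B)$. Call an edge a *discrepancy* if $\eta^-$ and $\eta^+$ differ on it.

Sweep $R$ by down-right cuts, passing one vertex at a time. The first cut follows the left and bottom sides, and the last follows the top and right sides. Each cut crosses exactly $\#A+\#B$ discrepancies. Reading $\eta$ on them from northwest to southeast gives a word $\omega$ in the letters $0,1$. Initially $\omega=0^{\#A}1^{\#B}$.

Condition on $\eta^-$ and $\eta^+$. If at most one discrepancy enters a vertex, then $\eta$ agrees there with $\eta^-$ or with $\eta^+$, so the word does not change.

If two discrepancies enter, the vertex is not a nucleation, and each of $\eta^\pm$ has exactly one incoming ray. Neither uses the coin, so the coins at such vertices remain independent under the conditioning. Two adjacent letters of $\omega$ are then updated as follows:

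- $00$ and $11$ are unchanged.
- $10$ means that $\eta$ has no incoming ray, and it becomes $01$.
- $01$ means that $\eta$ has two incoming rays. It becomes $10$ with probability $q$, and otherwise stays $01$.

Let $\operatorname{inv}(\omega)$ count the pairs in which a $1$ precedes a $0$. Each update preserves the measure $q^{\operatorname{inv}}$ on the rearrangements of the initial word. The initial law is pointwise at most this measure, because the initial word has no inversion. So each final word $\omega$ has conditional probability at most $q^{\operatorname{inv}(\omega)}$.

By (2.1), $H^{A,B}-H^{A,\varnothing}$ is the number of $1$'s read on the top side. Likewise, $H^{A,B}-H^{\varnothing,B}$ is the number of $0$'s read on the right side. If both are at least $k$, then $\operatorname{inv}(\omega)\ge k^2$. The number of words with $j$ inversions is at most the number of partitions of $j$. Therefore
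$$\sum_{\operatorname{inv}(\omega)\ge k^2}q^{\operatorname{inv}(\omega)}\le q^{k^2/2}\sum_\omega q^{\operatorname{inv}(\omega)/2}\le C_q\,q^{k^2/2}.\qquad∎$$

### 2.3. An approximate variational formula

**Proposition 2.3.** *Let $H$ be as in Definition 1.1 and let $v$ be in its domain. Put*
$$Z=\max_{u\in\Sigma,\ u\le v}\{F(u)+L(u,v)\}.$$
*Let $N$ be the number of jumps of $F$ plus the number of nucleations $w\le v$ in the domain. Then $H(v)\ge Z$. Conditionally on the nucleations, for every integer $k\ge1$,*
$$\mathbb P\big(H(v)>Z+k\lceil\log_2(2N+1)\rceil\big)\le2N\,C_q\,q^{k^2/2}.$$

*Proof.* The lower bound is Lemma 2.1(b). For the upper bound, restrict $\Sigma$ to $\{u\le v\}$ and parametrize it, after a translation, by $s\mapsto(s,-s)$. A nucleation $w$ satisfies $w\ge(s,-s)$ exactly when $s\in[-w_2,w_1]$.

Mark on $\Sigma$ the endpoints of these intervals and the jumps of $F$. There are at most $2N$ marked points, almost surely distinct. Cut $\Sigma$ at unmarked points into $n\le2N+1$ pieces, each with at most one marked point. Let $c_0,\dots,c_n$ be the endpoints of the pieces, from left to right. Let $H_{i,j}$ be the height for the data $F$ restricted to the segment from $c_i$ to $c_j$.

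First consider one piece. All the intervals $[-w_2,w_1]$ that meet it contain a common endpoint $u$ of the piece. If the marked point is a jump, they contain both endpoints, and we choose the one where $F$ is larger. No ray then enters $[u,v]$. So $H_{i,i+1}(v)=F(u)+L(u,v)\le Z$.

Next let $i<l<j$. To the left of $c_l$, the processes $H_{i,j}$ and $H_{i,l}$ coincide. Below $c_l$, the processes $H_{i,j}$ and $H_{l,j}$ coincide. Hence in the rectangle $[c_l,v]$ the processes $H_{i,j}$, $H_{i,l}$ and $H_{l,j}$ have incoming rays $(A,B)$, $(A,\varnothing)$ and $(\varnothing,B)$. All three equal $F(c_l)$ at the corner. The sets $A$ and $B$ depend only on coins outside this rectangle. By Lemma 2.2,
$$H_{i,j}(v)\le\max\{H_{i,l}(v),H_{l,j}(v)\}+k$$
except with probability $C_qq^{k^2/2}$.

Apply this along a balanced binary subdivision of the $n$ pieces. It has $n-1$ internal nodes and depth $\lceil\log_2n\rceil$, so a union bound finishes the proof. ∎

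In our applications, $N\le t^3$ outside a negligible event. Taking $k=\lfloor\varepsilon t/(4\log_2t)\rfloor$ shows that
$$\{H(v)>Z+\varepsilon t\}\ \text{ is negligible for every }\varepsilon>0.\tag{2.2}$$

## 3. Upper-Tail LDP for $q$-PNG

### 3.1. An outline of the proof of Theorem 1.2

On $D_\le=\{(u,v)\in D^2:u\le v\}$ define $\ell_t(u,v)=t^{-1}L(tu,tv)$. For a function $e$ on $D_\le$ and a rectangle $R=[u,v]$, write $e(R)=e(u,v)$ and $J_e(R)=J(v-u,e(R))$.

Let $\mathcal E$ be the closed set of those $e\in C(D_\le)$ with the following two properties.

- **(E1)** $e(u,v)\ge2|v-u|$, and $e$ vanishes on degenerate rectangles.
- **(E2)** For $\tau(u)\le s\le\tau(v)$, we have $e(u,v)=\max\{e(u,w)+e(w,v):u\le w\le v,\ \tau(w)=s\}$.

For $e\in\mathcal E$, put
$$I(e)=\sup\sum_iJ_e(R_i),$$
where the supremum runs over finite families of rectangles in $D$ with disjoint interiors. Put $I=\infty$ outside $\mathcal E$. Then $I$ is lower semicontinuous. Finally, define
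$$(f\otimes e)(v)=\max_{u\in\Sigma,\ u\le v}\{f(u)+e(u,v)\}.$$

**Theorem 3.1.** *The process $\ell_t$ satisfies an LDP in the uniform norm, with speed $t$ and good rate function $I$.*

**Proposition 3.2.** *For every $\varepsilon>0$, the event $\{\|\mathfrak h_t-f\otimes\ell_t\|_\infty>\varepsilon\}$ is negligible.*

**Proposition 3.3.** *For every $h$, we have $I_f(h)=\inf\{I(e):f\otimes e=h\}$.*

*Proof of Theorem 1.2 and Corollary 1.4(a), given these results.* The map $e\mapsto f\otimes e$ is $1$-Lipschitz from $C(D_\le)$ to $C(D)$. Theorem 1.2 follows from the contraction principle and exponential equivalence.

For the corollary, taking the single cone $C=D$ in (1.4) gives the upper bound on the probability. A minimizer $u$ in Corollary 1.4(a) has $|\mathbf 1-u|>0$. By Lemma 2.1(b), $\mathfrak h_t(\mathbf 1)\ge f(u)+\ell_t(u,\mathbf 1)-o(1)$, and (1.1) gives the matching lower bound. ∎

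We will use some properties of $J$ that follow from (1.3). It is lower semicontinuous, and it is continuous where $|w|>0$. It is convex and positively homogeneous in $(w,m)$, hence subadditive. When $|w|>0$, it is strictly increasing in $m\ge2|w|$. For fixed $m>0$, it tends to $\infty$ as $|w|\to0$.

By (1.1) and (1.2), every nondegenerate rectangle $R=[u,v]$ satisfies
$$\tfrac1t\log\mathbb P(\ell_t(R)\ge m)\to-J(v-u,m),\qquad\{\ell_t(R)\le2|v-u|-\varepsilon\}\text{ is negligible}.\tag{3.1}$$

### 3.2. Tightness and the upper bound

Fix $\varepsilon,M>0$. Cover $[-2,2]^2$ by $O(1/\delta)$ horizontal and vertical strips of width $2\delta$, so that every strip of width $\delta$ lies in one of them. If $\delta$ is small, (3.1) shows that for large $t$ all of them have $\ell_t\le\varepsilon$, except with probability $e^{-Mt}$. On this event, by Lemma 2.1(b) and (c), moving the corners of a rectangle by at most $\delta$ changes $\ell_t$ by at most $4\varepsilon$.

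Extend $L(u,v)$ by zero when $u\not\le v$, and interpolate $\ell_t$ multilinearly from $t^{-1}\mathbb Z^4$. The estimate above shows that the interpolation is exponentially equivalent to $\ell_t$. By the Arzelà–Ascoli criterion, the interpolation is exponentially tight in $C(D_\le)$ along every sequence $t\to\infty$, which suffices for an LDP. We denote both versions by $\ell_t$.

*Proof of Proposition 3.2.* By Lemma 2.1(b), $\mathfrak h_t\ge f\otimes\ell_t-o(1)$ everywhere.

For the other direction, choose a finite set in $D$ such that every $v\in D$ has a point $v'\ge v$ of this set within distance $\delta$. By monotonicity and (2.2), outside a negligible event we have, for all $v$,
$$\mathfrak h_t(v)\le\mathfrak h_t(v')\le(f\otimes\ell_t)(v')+\varepsilon/2.$$
As $e$ ranges over a compact set, the functions $f\otimes e$ are equicontinuous. So, given $M$, for small $\delta$ the right side is at most $(f\otimes\ell_t)(v)+\varepsilon$, except with probability $e^{-Mt}$. ∎

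*Proof of the upper bound in Theorem 3.1.* By exponential tightness, it suffices to estimate the probability of a small ball around each $e\in C(D_\le)$.

Suppose $e\in\mathcal E$, and fix nondegenerate rectangles $R_i$ with disjoint interiors. By independence and (3.1), the exponential decay rate of the ball is at least $\sum_iJ_e(R_i)-o(1)$ as its radius tends to zero. This gives the rate $I(e)$.

Suppose $e\notin\mathcal E$. We claim that a small ball is negligible. If (E1) fails, this follows from (3.1) and the vanishing of $L$ on degenerate rectangles. If the maximum in (E2) exceeds $e(u,v)$, it follows from Lemma 2.1(b).

The remaining case is that $e(u,v)$ exceeds this maximum at some time $s$. Condition on the droplet $L(tu,\cdot)$ up to time $ts$. Afterwards it is a $q$-PNG whose initial data is $L(tu,\cdot)$ on $[tu,tv]\cap\{\tau=ts\}$. The number of jumps is at most twice the number of earlier nucleations. So (2.2) applies and proves the claim. ∎

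### 3.3. Geodesics and the lower bound

A *causal curve* is a nondecreasing map $\pi$ from an interval to $D$ with $\tau(\pi(s))=s$. Such curves are uniformly Lipschitz. A causal curve is a *geodesic* of $e\in\mathcal E$ if $e(\pi(s),\pi(s'))$ is additive over consecutive intervals.

Repeated bisection with (E2), together with continuity, gives a geodesic between any $u\le v$. These geodesics form a compact set. Replacing part of a geodesic by another geodesic with the same endpoints gives a geodesic, by superadditivity of $e$.

**Lemma 3.4.** *For $e\in\mathcal E$ and $\delta>0$,*
$$\liminf_{t\to\infty}\tfrac1t\log\mathbb P(\ell_t\ge e-\delta\text{ on }D_\le)\ge-I(e).$$

*Proof.* By monotonicity of $\ell_t$ and uniform continuity of $e$, it suffices to ensure $\ell_t\ge e-\delta/2$ on a suitable finite set of rectangles. In each of them choose a geodesic $\pi$ between the corners that minimizes $\int\pi_1(s)\,ds$.

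The set of times at which two of these geodesics coincide is a closed interval or is empty. Otherwise, between two meeting times, one would lie strictly to the left of the other. Splicing would then contradict minimality.

Remove small neighborhoods of the endpoints of these intervals and of the curves' time ranges. By continuity, we can do this so that the removed parts of each curve have total $e$-weight less than $\delta/2$. On each remaining time interval, any two of the curves present are identical or at positive distance.

Subdivide these intervals finely. The distinct pieces of the curves then span rectangles $R_i$ with disjoint interiors. By independence and (3.1), the event $\bigcap_i\{\ell_t(R_i)\ge e(R_i)\}$ has probability at least $\exp(-tI(e)-o(t))$. On this event, superadditivity of $\ell_t$ gives the required inequalities. ∎

**Lemma 3.5.** *If $e\le\hat e$ belong to $\mathcal E$ and $I(\hat e)\le I(e)<\infty$, then $\hat e=e$.*

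*Proof.* Fix $u\le v$ and an $\hat e$-geodesic $\pi$ from $u$ to $v$. Put $g(s)=e(u,\pi(s))$ and $\hat g(s)=\hat e(u,\pi(s))$. Both functions are nondecreasing, with derivatives at least $2|\dot\pi|$ almost everywhere.

**Step 1: regularity of $\hat g$.** Take disjoint time intervals on which $\pi$ has total increment $w$ and $\hat g$ has total increment $m$. Subadditivity gives $J(w,m)\le I(\hat e)$. Since $|w|$ is at most the total length of the intervals, $\hat g$ is absolutely continuous.

Fatou's lemma along dyadic partitions gives $\int J(\dot\pi,\hat g')\le I(\hat e)$. Hence $\hat g'=0$ almost everywhere on $\{|\dot\pi|=0\}$.

**Step 2: an exchange argument.** Fix $\varepsilon>0$ and a family of rectangles with $\sum J_e>I(e)-\varepsilon$. After shrinking them slightly, we may assume that they are disjoint closed sets whose lower left and upper right corners have dyadic times. Let $\gamma_j$ be $e$-geodesics joining these corners.

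Consider the dyadic time intervals $\Delta$ of length $2^{-n}$. The pieces of $\gamma_j$ span rectangles $R_{j,\Delta}$. By subadditivity, their total $J_e$ is still greater than $I(e)-\varepsilon$.

For $\Delta$ inside the time range of $\pi$, let $P_\Delta$ be the rectangle spanned by the piece of $\pi$. For large $n$ it meets at most one $R_{j,\Delta}$. Let $b_\Delta=J_e(R_{j,\Delta})$ for that rectangle, and let $b_\Delta=0$ if there is none.

Whenever $J_{\hat e}(P_\Delta)>b_\Delta$, insert $P_\Delta$ into the family and delete the rectangle $R_{j,\Delta}$ that it meets, if any. The interiors remain disjoint. Since $\hat e\ge e$ and $I(\hat e)\le I(e)$, we obtain
$$\sum_\Delta\big(J_{\hat e}(P_\Delta)-b_\Delta\big)_+\le\varepsilon.\tag{3.2}$$

**Step 3: differentiation.** Let $\Delta$ be the interval containing $s$, and let $n\to\infty$. For almost every $s$ with $|\dot\pi(s)|>0$,
$$2^nJ_{\hat e}(P_\Delta)\to J(\dot\pi(s),\hat g'(s)).$$
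If $\pi(s)$ lies on no $\gamma_j$, then $b_\Delta=0$ for large $n$.

Almost every $s$ with $\pi(s)=\gamma_j(s)$ is a limit of later times $s'$ with the same property. At such times,
$$e(\gamma_j(s),\gamma_j(s'))=e(\pi(s),\pi(s'))\le g(s')-g(s).$$
So at almost every such $s$ we have $\dot\gamma_j=\dot\pi$, and the $e$-weight along $\gamma_j$ has derivative at most $g'$.

In both cases $\limsup_n2^nb_\Delta\le J(\dot\pi(s),g'(s))$. Fatou's lemma and (3.2) now give
$$\int_{\{|\dot\pi|>0\}}\big(J(\dot\pi,\hat g')-J(\dot\pi,g')\big)_+\le\varepsilon.$$
The left side does not depend on $\varepsilon$, so it is zero. Strict monotonicity of $J$ and Step 1 yield $\hat g'\le g'$ almost everywhere. Thus $\hat e(u,v)=\int\hat g'\le\int g'\le e(u,v)$. ∎

*Proof of the lower bound in Theorem 3.1.* Let $\mathcal O$ be an open set containing $e$, where $I(e)<\infty$. Choose a compact set $\mathcal K$ whose complement has probability at most $e^{-t(I(e)+1)}$ for large $t$. Put
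$$\mathcal C_\delta=\{\hat e\in\mathcal K\setminus\mathcal O:\hat e\ge e-\delta\}.$$
The compact sets $\mathcal C_\delta\cap\{I\le I(e)+\delta\}$ decrease as $\delta\downarrow0$. By Lemma 3.5 their intersection is empty, so one of them is empty.

For this $\delta$, the upper bound shows that $\mathbb P(\ell_t\in\mathcal C_\delta)$ decays at a rate strictly greater than $I(e)$. Now
$$\mathbb P(\ell_t\in\mathcal O)\ge\mathbb P(\ell_t\ge e-\delta)-\mathbb P(\ell_t\in\mathcal C_\delta)-\mathbb P(\ell_t\notin\mathcal K),$$
and Lemma 3.4 gives the lower bound. Exponential tightness then implies that $I$ is good. ∎

### 3.4. The rate function of the height

*Proof of Proposition 3.3.* Suppose first that $h=f\otimes e$ with $e\in\mathcal E$. By (E1) and (E2), $h$ satisfies the conditions preceding (1.4). Moreover, each cone $C$ with apex $v$ has a point $u$ in its base with $h(v)-h(u)=e(u,v)$. Since $[u,v]\subset C$, we get $I_f(h)\le I(e)$.

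Conversely, suppose $I_f(h)<\infty$. Call a causal curve $\pi$ *calibrated* for $e$ if
$$e(\pi(s),\pi(s'))\ge h(\pi(s'))-h(\pi(s))\qquad\text{for all }s<s'.$$

**Step 1: calibrated curves.** Fix $v^1,\dots,v^k\in D$ with dyadic times, and let $\delta=2^{-n}$ be small. Start a walker at each $v^i$, and move the walkers backward in time in steps of length $\delta$, as follows.

Each walker considers the cone of duration $\delta$ with apex at its position. As long as two such cones intersect, move one of the two walkers to the position of the other and merge them permanently. Then each walker steps to a point of its base that attains $\Psi$.

Every walker ends on $\Sigma$. It undergoes at most $k$ merging displacements, each of size $O(\delta)$. The cones used have disjoint interiors, so the rectangles $[u,v]$ spanned by the steps satisfy
$$\sum J(v-u,h(v)-h(u))\le I_f(h).$$
In particular, $h(v)=h(u)$ for every degenerate step.

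By independence and (3.1), the inequalities $\ell_t(u,v)\ge h(v)-h(u)$ hold for all steps with probability at least $\exp(-tI_f(h)-o(t))$. By the upper bound and the goodness of $I$, some $e_n\in\mathcal E$ satisfies all these inequalities and has $I(e_n)\le I_f(h)$.

Let $n\to\infty$ along a subsequence. The functions $e_n$ converge uniformly, and the paths of the walkers converge to causal curves from $\Sigma$ to the points $v^i$. These curves are calibrated for the limit. This follows from superadditivity between displacements and continuity across them.

Now let $k\to\infty$ along a dense sequence of points and use compactness again. We obtain $\hat e\in\mathcal E$ with $I(\hat e)\le I_f(h)$, such that every $v\in D$ is joined to $\Sigma$ by a curve calibrated for $\hat e$.

**Step 2: removing the excess.** The function
$$\tilde e(u,v)=\min\{\hat e(u,v),h(v)-h(u)\}$$
is continuous, superadditive and at least $2|v-u|$. Define the weight of a causal curve as the infimum, over partitions of its time range, of $\sum\tilde e(\pi(s_i),\pi(s_{i+1}))$. This weight is additive under concatenation and upper semicontinuous in $\pi$. Let $e(u,v)$ be the maximal weight of a curve from $u$ to $v$.

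Then $e\le\tilde e$, property (E2) holds, and straight lines give (E1). The function $e$ is monotone under inclusion. It is subadditive when a rectangle is cut in two, since every curve must cross the cut. It is also uniformly small on thin rectangles, because $e\le\hat e$. Hence $e$ is continuous, so $e\in\mathcal E$ and $I(e)\le I(\hat e)\le I_f(h)$.

The inequality $e(u,v)\le h(v)-h(u)$ gives $f\otimes e\le h$. A curve from $u\in\Sigma$ to $v$ that is calibrated for $\hat e$ has weight $h(v)-f(u)$. Therefore $f\otimes e=h$. ∎

## 4. Lower-Tail LDP for $q$-PNG

### 4.1. Preliminaries

We now construct the process differently, using the geometric patience sorting of [ABW]. Give each horizontal ray an independent *mark* $K$ with $\mathbb P(K=k)=(1-q)q^{k-1}$, $k\ge1$. The ray ends together with the $K$-th vertical ray that it meets.

Marks are memoryless. So the law of $H$ is unchanged if rays draw new marks whenever they cross one of finitely many fixed vertical lines. We call this *refreshing*.

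Let $g$ be the height along a horizontal line. A horizontal ray that starts at abscissa $x$ with mark $K$ changes $g$ into
$$(T_{x,K}g)(z)=\begin{cases}g(z),&z<x,\\ \max\big\{g(z),\min\{g(z)+1,\ g(x)+K\}\big\},&z\ge x.\end{cases}$$
This formula makes sense for real-valued nondecreasing $g$. It is monotone in $g$ and in $K$, and it commutes with adding constants. For integer-valued $g$ and $z\ge x$, it gives $(T_{x,1}g)(z)=\max\{g(z),g(x)+1\}$.

Given a rectangle $R=[u,v]$ and a nondecreasing function $\phi$ on $R$, define $G_R^\phi$ row by row. Start from $g=\phi(\cdot,u_2)$. As $y$ increases, continuously replace $g$ by $\max\{g,\phi(u_1,y)\}$, and apply $T_{x,K}$ at each nucleation $(x,y)\in R$ with mark $K$. The formula for $T_{x,K}$ gives the following properties.

- **(G1)** $G_R^\phi$ depends only on the marked nucleations in $R$ and on the values of $\phi$ on the left and bottom sides. It is monotone in these values and commutes with adding constants.
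- **(G2)** Suppose no refreshing occurs inside $R$. Then a $q$-PNG height $H$ satisfies $H\ge G_R^H$ on $R$. Equality holds if every ray entering from the left has remaining mark $1$.

### 4.2. Existence of the surface tension

For $p\in[0,\infty)^2$, put $\lambda_p(z)=p\cdot z$. Let $E(p,\delta,r)$ be the event
$$G_{[0,r]^2}^{\lambda_p}\le\lambda_p+\delta r\quad\text{on }[0,r]^2.$$
Let $\underline\sigma(p,\delta)$ and $\overline\sigma(p,\delta)$ be the lower and upper limits of $-r^{-2}\log\mathbb P(E(p,\delta,r))$ as $r\to\infty$. Both lie in $[0,1-q]$, since the event holds when the square contains no nucleation.

**Lemma 4.1.** *We have $\overline\sigma(p,3\delta)\le\underline\sigma(p,\delta)$. Consequently,*
$$\sigma(p):=\sup_{\delta>0}\underline\sigma(p,\delta)=\sup_{\delta>0}\overline\sigma(p,\delta).$$
*The function $\sigma$ is lower semicontinuous.*

*Proof.* Fix $r_0$, let $m=\lceil r/r_0\rceil$, and run the process $H^p$ of Section 1.1.3 in $[0,mr_0]^2$. By (G1) and (G2), $G^{\lambda_p}\le H^p+1$. For large $r$, it follows that
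$$\mathbb P(E(p,3\delta,r))\ge\mathbb P(H^p\le\lambda_p+2m\delta r_0).$$

To estimate the right side, divide the square into $m^2$ squares of side $r_0$, and refresh marks at the start of each column. Proceed column by column. Require that all rays entering the column have mark $1$, and that the translate of $E(p,\delta,r_0)$ holds in each of its squares.

By (G1), (G2) and induction, $H^p\le\lambda_p+(i+j-1)\delta r_0$ in the square with indices $1\le i,j\le m$. In particular, at most $Cmr_0$ rays enter each column, where $C=p_1+p_2+2\delta$. The requirements therefore have probability at least
$$\mathbb P(E(p,\delta,r_0))^{m^2}(1-q)^{Cm^2r_0}.$$
Let $r\to\infty$, and then let $r_0\to\infty$ along a sequence attaining $\underline\sigma(p,\delta)$. This proves the inequality.

If $\|p-p'\|_1\le\delta$, then (G1) gives $E(p',\delta,r)\subset E(p,3\delta,r)$. Lower semicontinuity follows. ∎

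We also have $H^p\le G^{\lambda_p}$ when the $O(r)$ rays entering from the left have mark $1$. Together with $G^{\lambda_p}\le H^p+1$, this shows that $\sigma(p)$ equals the right side of (1.5).

Until Section 4.4, we define $\mathcal I_f$ with the integrand $\sigma(\nabla h)$.

### 4.3. Local estimates

**Proposition 4.2.** *Let $h\in\mathcal M$ satisfy $h\ge\bar f$, and let $\varepsilon>0$. There is a neighborhood $\mathcal O$ of $h$ such that*
$$\limsup_{t\to\infty}\tfrac1{t^2}\log\mathbb P(\mathfrak h_t\in\mathcal O)\le-\mathcal I_f(h)+5\varepsilon.$$

*Proof.* Almost every $z\in\{h<\infty\}$ is an interior point of this set, a point of differentiability of $h$, and a Lebesgue point of $\sigma(\nabla h)$. At such a point, let $\lambda$ be the tangent affine function and let $p=\nabla h(z)$. Choose $\delta$ with $\underline\sigma(p,4\delta)\ge\sigma(p)-\varepsilon$.

Every sufficiently small square $R$ centered at $z$, of side $r$, has two properties:

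- $|h-\lambda|\le\delta r$ on the concentric square of side $2r$;
- $\int_R\sigma(\nabla h)\le(\sigma(p)+\varepsilon)r^2$.

By Vitali's covering theorem, finitely many disjoint squares of this kind cover $\{h<\infty\}$ up to area $\varepsilon$.

If $h'$ is close enough to $h$ in $\mathcal M$, then $|h'-\lambda|\le2\delta r$ throughout each of these squares. Indeed, every point of $R$ lies between two nearby points at which $h'$ is close to $h$, and $h'$ is monotone. Let $\mathcal O$ be such a neighborhood.

Suppose $\mathfrak h_t\in\mathcal O$, and write $\lambda^t(z)=t\lambda(z/t)$. Using marks without refreshing, (G1) and (G2) give
$$G_{tR}^{\lambda^t}\le G_{tR}^H+2\delta rt\le H+2\delta rt\le\lambda^t+4\delta rt\quad\text{on }tR.$$
So a translate of $E(p,4\delta,rt)$ occurs in each square. These events are independent. Since $D$ has area at most $2$, their total rate is at least
$$\sum_Rr^2(\sigma(p)-\varepsilon)\ge\mathcal I_f(h)-5\varepsilon.\qquad∎$$

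**Proposition 4.3.** *Let $h$ be bounded and nondecreasing, with $h\ge\bar f$ everywhere on $D$, and let $\varepsilon>0$. For large $t$, with probability at least $\exp(-t^2(\mathcal I_f(h)+\varepsilon))$, we have*
$$\mathfrak h_t\le h+\varepsilon\ \text{ on }D,\qquad\mathfrak h_t(v)\ge h(v-\varepsilon\mathbf 1)\ \text{ whenever }v,\,v-\varepsilon\mathbf 1\in D.$$

*Proof.* Let $\delta=\varepsilon/13$. Cut $D$ into tiles by the grid $n^{-1}\mathbb Z^2$, and refresh marks on the vertical grid lines.

**Step 1: three kinds of tiles.** Let $X_n$ be the set of differentiability points $z$ whose grid square lies in $D$ and on which $h$ differs from its tangent at $z$ by at most $\delta/n$. The area of $D\setminus X_n$ tends to zero as $n\to\infty$.

- A *raising* tile is a full square whose two indices are multiples of $\lfloor\sqrt n\rfloor$. The total area of these tiles tends to zero.
- A *good* tile is any other tile that meets $X_n$. In it choose $z\in X_n$ for which $\sigma(\nabla h(z))$ is within $\delta$ of its infimum over such points. Let $\lambda$ be the tangent at $z$ and $p$ its gradient.
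- The remaining tiles are *empty*.

Fix $n$ so large that every square of side $\varepsilon$ in $D$ contains a raising tile, and that
$$\sum_{\text{good}}\frac{\sigma(p)}{n^2}+\operatorname{area}(\text{other tiles})\le\mathcal I_f(h)+3\delta.\tag{4.1}$$

**Step 2: the requirements.** Reveal the process tile by tile, taking the columns from left to right and each column from bottom to top. In every tile, require mark $1$ for each horizontal ray that enters from the left or starts on $t\Sigma$.

Rank the tiles from $1$ to at most $4n$ by the sum of their indices. We will maintain the bound
$$\mathfrak h_t\le h+\delta+3k\delta/n\quad\text{on tiles of rank }k.\tag{4.2}$$
For large $t$, it holds with $k=0$ on the lower left boundary of $D$, because $h\ge\bar f$. As long as (4.2) holds, $|H|\le Ct$, so at most $Ct$ rays cross any side of a tile. There are $o(t^2)$ initial rays. The requirement on marks thus has conditional probability $e^{-o(t^2)}$ in each tile.

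Suppose $\mathfrak h_t\le h+\theta$ on the incoming boundary of the current tile, where $\theta\ge\delta$.

*Good tile.* Require the translate of $E(p,\delta,t/n)$. Its probability is at least $\exp(-t^2\sigma(p)/n^2-o(t^2))$. By (G1) and (G2), on the tile we have
$$\mathfrak h_t\le\lambda+\theta+2\delta/n\le h+\theta+3\delta/n.$$

*Empty tile.* Require that there be no nucleation. This has probability at least $\exp(-t^2\cdot\text{area})$. As all marks equal $1$, the height at a point $v$ is the maximum of the heights at the incoming boundary points $u\le v$. Since $h$ is nondecreasing, $\mathfrak h_t\le h+\theta$ on the tile.

*Raising tile $[u,u']$.* The square $[tu,tu']$ has side $t/n$ and at most $Ct$ incoming rays in each direction. So it contains a square $S$ of side $c=c(n,h)>0$ that meets none of their lines. Without nucleations, the height would be a constant $H_0$ on $S$. Put
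$$j=(\lceil th(u)\rceil-H_0)_+=O(t).$$
Require that the tile contain exactly $j$ nucleations, forming an increasing chain in $S$, all with mark $1$. This has probability
$$e^{-(1-q)t^2/n^2}\,\frac{((1-q)c)^{2j}}{(j!)^2}\ge e^{-t^2/n^2-O(t\log t)}.$$
By the formula for $T_{x,1}$, the chain raises heights to at most $\lceil th(u)\rceil$, and afterwards $H(tu')\ge th(u)$. Thus $\mathfrak h_t\le h+\theta$ on the tile, and $\mathfrak h_t(u')\ge h(u)$.

**Step 3: conclusion.** In all three cases (4.2) is preserved, so $\mathfrak h_t\le h+13\delta=h+\varepsilon$ on $D$. If $v$ and $v-\varepsilon\mathbf 1$ lie in $D$, choose a raising tile $[u,u']$ between them. Then
$$\mathfrak h_t(v)\ge\mathfrak h_t(u')\ge h(u)\ge h(v-\varepsilon\mathbf 1).$$
The number of tiles is fixed. Multiplying the conditional probabilities and using (4.1) completes the proof. ∎

### 4.4. Proof of Theorems 1.3 and 1.6 and of Corollary 1.4

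**Step 1: the LDP with integrand $\sigma$.** Since $\mathcal M$ is compact, it suffices to match the upper and lower bounds on small neighborhoods of each $h$ [DZ, Theorem 4.1.11].

We always have $\mathfrak h_t\ge\bar f-o(1)$. So if $h\ge\bar f$ fails on a set of positive area, a neighborhood of $h$ has probability zero for large $t$. Otherwise Proposition 4.2 gives the upper bound.

For bounded $h\ge\bar f$, Proposition 4.3 gives the lower bound. Indeed, $h(v-\varepsilon\mathbf 1)\to h(v)$ almost everywhere, so the sets in that proposition shrink to $h$ in $\mathcal M$.

To treat unbounded $h$, we first show that $\sigma(1,1)=0$. The rate function $I$ vanishes only at $e(u,v)=2|v-u|$. For flat data, Theorem 3.1 and Proposition 3.2 therefore give $\mathfrak h_t(v)\to v_1+v_2$ uniformly in probability. Proposition 4.2 then forces $\sigma(1,1)=0$.

Now let $h_M(v)=\min\{h(v),M+v_1+v_2\}$. For large $M$, this function is bounded and at least $\bar f$, and $h_M\to h$ in $\mathcal M$. Almost everywhere its gradient is $\nabla h$ or $(1,1)$. So $\mathcal I_f(h_M)\le\mathcal I_f(h)$, which gives the lower bound at $h$.

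This proves the LDP. Since $\mathcal I_f$ is the local decay rate, it is lower semicontinuous, and hence good.

**Step 2: Corollary 1.4(b).** The event $\mathfrak h_t(\mathbf 1)\le\mu$ says that $\mathfrak h_t\le\mu$ on $D$. The set $\{h\le\mu\}$ is closed, which gives the upper bound on the probability.

For the lower bound, take $\bar f\le h\le\mu$ and $0<\varepsilon<\mu-\max f$. Apply Proposition 4.3 to $\min\{h,\mu-\varepsilon\}$. The gradient of this function agrees with $\nabla h$ almost everywhere outside $\{\mu-\varepsilon<h<\mu\}$. The area of that set tends to zero with $\varepsilon$, and $\sigma$ is bounded. This proves (b).

**Step 3: convexity.** Consider the droplet, for which $D=[0,1]^2$ and $\bar f=0$. Fix $p,p'\in[0,\infty)^2$ and $\theta\in[0,1]$. Let $\zeta(0)=0$, and let $\zeta'$ be periodic with values in $\{0,1\}$ and mean $\theta$. The functions
$$h_k(z)=p\cdot z+k^{-1}\zeta\big(k(p'-p)\cdot z\big)$$
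are nondecreasing and nonnegative, with gradients in $\{p,p'\}$. They converge uniformly to $\lambda_{(1-\theta)p+\theta p'}$. Lower semicontinuity of $\mathcal I_f$ gives
$$\sigma((1-\theta)p+\theta p')\le(1-\theta)\sigma(p)+\theta\sigma(p').$$
So $\sigma$ is convex. Being bounded on the quadrant, it is nonincreasing in each coordinate.

**Step 4: reduction to one variable.** Consider the droplet started at $(s,-s)$, where $|s|<1$. Its domain is a rectangle with sides $1-s$ and $1+s$. An area-preserving dilation maps this process at scale $t$ to the standard droplet at scale $t\sqrt{1-s^2}$. Comparing the two LDPs at linear functions gives
$$\sigma(cp_1,p_2/c)=\sigma(p_1,p_2),\qquad c=\sqrt{(1+s)/(1-s)}.$$
Every $c>0$ arises in this way. Thus, with $\psi(r):=\sigma(r,r)$, we have $\sigma(p)=\psi(\sqrt{p_1p_2})$ in the open quadrant.

Monotonicity and lower semicontinuity give $\sigma(p)=\lim_{\varepsilon\downarrow0}\sigma(p+\varepsilon\mathbf 1)$ for every $p$. This extends the identity to the axes and shows that $\psi$ is continuous at $0$. Theorem 1.3 is proved.

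By Step 3, $\psi$ is convex and nonincreasing, and so it is continuous on $(0,\infty)$. By Step 1, it vanishes on $[1,\infty)$. Testing Corollary 1.4(b) for the droplet with $h(z)=2r\sqrt{z_1z_2}$ gives
$$\psi(r)\ge\Phi_-(2r),\qquad r>0.$$
Hence $\psi>0$ on $[0,1)$. Letting $r\downarrow0$ gives $\psi(0)=1-q$. Theorem 1.6 follows.

**Step 5: the flat initial condition.** In Corollary 1.4(a), the minimum is attained where $|\mathbf 1-u|$ is largest, that is, at $u=0$. It equals $\Phi_+(\mu)$.

For the lower tail, $D$ is the half of $Q=[-1,1]^2$ on which $v_1+v_2\ge0$. The flat rate is
$$\Phi^{\rm flat}(\mu)=\min\Big\{\int_D\sigma(\nabla h):h\text{ nondecreasing},\ 0\le h\le\mu\Big\}.$$
Part (b) for the droplet, after a dilation by $2$ and a shift of heights, gives
$$4\Phi_-(\mu)=\min\Big\{\int_Q\sigma(\nabla h):h\text{ nondecreasing},\ -\mu\le h\le\mu\Big\}.$$

A competitor on $D$ extends to a competitor on $Q$ by $h(-v)=-h(v)$, and its cost doubles. Hence $4\Phi_-\le2\Phi^{\rm flat}$.

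Conversely, given a competitor $h$ on $Q$, put
$$h^*(v)=\tfrac12\big(h(v)-h(-v_2,-v_1)\big),\qquad v\in D.$$
This function is nondecreasing and at most $\mu$. It is nonnegative because $v\ge(-v_2,-v_1)$ on $D$. Since $\sigma$ is convex and symmetric in its two arguments,
$$\int_D\sigma(\nabla h^*)\le\tfrac12\int_Q\sigma(\nabla h).$$
Hence $\Phi^{\rm flat}\le2\Phi_-$, which proves Corollary 1.4(c). ∎

## 5. Further questions

### 5.1. A formula for $\psi$

We have characterized $\psi$ by the limit (1.5), but we do not have a closed formula for it. By Corollary 1.4(b), the droplet variational problem for $\psi$ has the value computed in [CMR]. We do not know how to recover $\psi$ from this.

### 5.2. Entropy production

The Jensen–Varadhan picture suggests that $I_f(h)$ is the total positive entropy production of $h$, viewed as a weak solution of $\partial_1h\,\partial_2h=1$. The relevant entropy is $S(\rho)=\rho\log\rho-\rho$. The identity
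$$\Phi_+(\rho+\rho^{-1})=2\big(S(\rho)-S(\rho^{-1})\big),\qquad\rho\ge1,$$
agrees with this for a straight non-entropic shock. We have not proved the identification for general weak solutions. By Theorem 1.2, it is now a deterministic question about (1.4) in which $q$ plays no role.
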